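\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{Porous Medium Equation with Reaction: A Short Proof of Lipschitz Continuity
and of $C^{1,\alpha}$ Regularity of the Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compactly supported solutions of
\[
\partial_t\rho=\Delta\rho^m+\rho g(\rho),\qquad (x,t)\in\R^n\times\R_+,\quad n\ge2,\quad m>1,
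\]
with a decreasing growth rate $g$. Q.~He proved that, once the support covers a ball
containing the initial support, the pressure is locally Lipschitz continuous and the free
boundary is a $C^{1,\alpha}$ surface. We give a short proof of both statements under fewer
hypotheses. It rests on three comparison functions. The first bounds the speed of the front
from below, the second bounds it from above, and the third carries the interior Harnack
inequality to the free boundary. Beyond well-posedness and continuity of weak solutions, we
quote only classical estimates for uniformly parabolic equations.
\end{abstract}

\noindent 2020 {\bf MSC.} 35B51; 35B65; 35K57; 35K65; 35R35.

\tableofcontents

\section{Introduction}

Reaction-diffusion equations with degenerate diffusion model populations that invade empty
space behind a sharp front. Standard examples are the tumor growth model of \cite{PQV} and
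the degenerate Fisher-KPP equation \cite{DQZ}. Both have the form
\begin{equation}\label{de}
\begin{cases}
\partial_t\rho=\Delta\rho^m+\rho g(\rho),&(x,t)\in\R^n\times\R_+,\\
\rho(x,0)=\rho_0(x)\ge0,&x\in\R^n,
\end{cases}
\end{equation}
where $n\ge2$, $m>1$ and $g$ is decreasing. Throughout the paper we write
\[
k:=m-1,\qquad P:=\frac mk\rho^{k},\qquad P_0:=P(\cdot,0),\qquad G(P):=g(\rho).
\]
Where it is positive, the pressure $P$ solves
\begin{equation}\label{pe}
P_t=kP\big(\Delta P+G(P)\big)+|\nabla P|^2 .
\end{equation}
On the boundary of the support this formally reduces to Darcy's law: the front advances
with speed $|\nabla P|$. Two-sided bounds for this speed are the first step toward the
regularity of the front.

For the porous medium equation ($g\equiv0$), Caffarelli and Friedman \cite{CF} proved that
the free boundary is H\"older continuous. Caffarelli, V\'azquez and Wolanski \cite{CVW}
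obtained Lipschitz estimates after a finite time, and Caffarelli and Wolanski \cite{CW}
proved $C^{1,\alpha}$ regularity for non-degenerate data. Smoothness was studied in
\cite{Koch,DHL,KKV}. Kim and Zhang \cite{KZ} found a local proof of non-degeneracy, based
on inf-convolutions, which allows a drift. Recently Liu, Wang and Zhou \cite{LWZ} showed,
for $g\equiv0$, that local monotonicity in a cone of directions implies smoothness outside
the initial support. Their conclusion is stronger than the one discussed here. Their proof
uses level set coordinates and an approximation that preserves the cone, and it ends by
invoking the smoothness criterion of \cite{Koch,DHL}, which rests on the regularity theory
of a degenerate equation.

For \eqref{de}, Lipschitz continuity of $P$ and $C^{1,\alpha}$ regularity of the free
boundary are due to He \cite[Theorems 2.1 and 2.2]{He}. In that paper the Lipschitz bound
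uses the convergence of $P$ as $t\to\infty$, integral gradient estimates and De Giorgi's
iteration. Non-degeneracy uses the theory of \cite{CF} and the inf-convolutions of
\cite{KZ}. The last step uses two barrier constructions and the cone iteration of
\cite{CW}.

We prove the same two theorems with the following three comparison functions.
\begin{enumerate}
\item A Bernstein argument for $e^{\lambda t}(P_t+KP)-\psi|\nabla P|$, with $\psi$ a
cut-off, gives $|\nabla P|\le C(P_t+KP)$ outside the initial support
(Proposition~\ref{speed}). This one computation replaces both the expansion theory of
\cite{CF} and the inf-convolutions, and it needs no monotonicity. We have not found it in
the literature. The term $\psi|\nabla P|$ is, however, the first variation of the
variable-radius convolutions of \cite{C,CJK,KZ}. A lower bound for the speed of Hele-Shaw
flow is proved in \cite{CKM}.
\item The maximum principle for a combination of $P$, $x\cdot\nabla P$ and $P_t$ outside a
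ball gives the Lipschitz bound (Lemma~\ref{upper}). This is the differentiated form of the
scaling argument of \cite{CVW}, as adapted in \cite[Lemmas 4.4 and 4.8]{He}; a linearized
argument of this kind is also mentioned in \cite[Section 1]{LWZ}. We observe that it works
uniformly in time, so no decay of the gradient is needed.
\item The barrier $(1+M\ep)P(x+\ep\phi\mu,t)$ gives a Harnack inequality up to the free
boundary (Proposition~\ref{bh}). Barriers of this shape come from \cite{CW}, where
$\phi\ge0$ and a preliminary barrier is needed to order the boundary values. We take
$\phi$ negative on the boundary, which removes that step. We then estimate the oscillation
of quotients of derivatives, as in \cite{AtC}, instead of iterating cones.
\end{enumerate}

\begin{definition}[Weak solution]
A weak solution of \eqref{de} is a bounded function $\rho\ge0$ such that
$\rho\in C([0,T];L^1(\R^n))$ and $\nabla\rho^m\in L^2(\R^n\times(0,T))$ for all $T$,
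$\rho(0)=\rho_0$, and the equation holds in distributions. Weak sub- and supersolutions, on
$\R^n$ or on a ball, are defined by the corresponding inequalities. We use the same names
for their pressures.
\end{definition}

Balls $B_r(x)$ are closed. We write $X=(x,t)$ and $A_r(X):=B_r(x)\times[t-r,t+r]$, and we
omit the center when it is the origin. We put $\hat\nabla:=(\nabla,\partial_t)$ and
$P_\xi:=\xi\cdot\hat\nabla P$ for $\xi\in\R^{n+1}$, identifying $\mu\in\R^n$ with
$(\mu,0)$. Finally,
\[
\Omega:=\{(x,t):t>0,\ P(x,t)>0\},\qquad \Omega(t):=\{x:P(x,t)>0\},\qquad
\Gamma:=\partial\Omega .
\]

\noindent\emph{Organization.} Section~\ref{mr} states the theorems. Section~\ref{exp} lists
the classical tools and bounds the speed of the front from below. Section~\ref{lip} proves
the Lipschitz estimate, and Section~\ref{fb} treats the free boundary.

\section{Main results}\label{mr}

Let $0<P_M\le P_H$. We assume that
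\begin{equation}\label{G}
G\in C[0,P_H]\cap C^1(0,P_H],\qquad G'\le0,\qquad G(0)>0=G(P_M),
\end{equation}
and that, for some $C_0>0$ and $0<\sigma<2$,
\begin{gather}
0\le P_0\le P_H,\qquad \Omega_0:=\{P_0>0\}\ \text{is a bounded Lipschitz domain},\label{i1}\\
P_0(x)\ge C_0\operatorname{dist}(x,\partial\Omega_0)^{2-\sigma}\quad\text{in }\Omega_0.\label{i2}
\end{gather}
Set
\[
R_0:=\inf\{R>0:\Omega_0\subset B_R\},\qquad
T_0:=\inf\{t>0:B_{R_0}\subset\overline{\Omega(t)}\}.
\]

\begin{theorem}[Lipschitz continuity]\label{t1}
Assume \eqref{G}--\eqref{i2}. Then $T_0<\infty$ and $P$ is locally Lipschitz continuous
for $t>T_0$. For each $\delta>0$ there is a constant $C$, depending only on $\delta$ and
the data $n,m,G,P_0$, such that
\[
|\nabla P|\le C\max\{1,|x|\},\qquad |P_t|\le C\max\{1,|x|^2\}
\qquad\text{a.e. in }\R^n\times(T_0+\delta,\infty).
\]
\end{theorem}

For the free boundary we also assume
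\begin{equation}\label{KG}
\sup_{0<p\le P_M/2}p\,|G'(p)|<\infty .
\end{equation}

\begin{theorem}[Regularity of the free boundary]\label{t2}
Assume \eqref{G}--\eqref{KG}. Let $X_0=(x_0,t_0)\in\Gamma$ with $t_0>T_0$, and let
$\mu:=-x_0/|x_0|$. There are $\delta',L,c_2,C_0'>0$ such that
\begin{itemize}
\item[(1)] $|\hat\nabla P|\le L$ a.e. in $A_{\delta'}(X_0)$;
\item[(2)] $P_\mu\ge c_2$ and $P_t\ge c_2$ in $\Omega\cap A_{\delta'}(X_0)$;
\item[(3)] $\Delta P\ge-C_0'$ in $A_{\delta'}(X_0)$, in distributions.
\end{itemize}
Moreover, $\Gamma\cap A_{\delta_0}(X_0)$ is a $C^{1,\alpha}$ surface in space-time, where
$\alpha\in(0,1)$ and $\delta_0/\delta'\in(0,1)$ depend only on $n,m,L,c_2$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.1 and 2.2]{He}. There it is also assumed that
$G-PG'\ge0$ and that $P\to P_M$ locally uniformly as $t\to\infty$; we need neither. That
convergence forces $G(0^+)>0$, since otherwise the mass could not grow. Condition
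\eqref{KG} is the finiteness of the constant $K_G$ of \cite{He}. The convergence rates in
\cite[Section 3]{He} are neither used nor reproved here.
\end{remark}

\begin{remark}
Both $G(P)=P_M-P$ and $g(\rho)=1-\rho$ satisfy \eqref{G} and \eqref{KG} for every $m>1$.
By Theorem~\ref{t2}(2), $\nabla P$ jumps across $\Gamma$, so Lipschitz continuity cannot
be improved to $C^1$.
\end{remark}

\section{Expansion of the support and large time behavior}\label{exp}

Extend $G$ to a non-increasing function in $C^1(0,\infty)$ that is constant for large $p$,
and put $\gamma:=\sup|G|$. Then $(\rho g(\rho))'\le\gamma$.

\paragraph{Classical tools.} We take only the following four facts from the literature.
\begin{itemize}
\item[(T1)] \emph{Well-posedness, comparison and continuity} \cite{AL,DiB,V}. Problem
\eqref{de} has a unique weak solution, and $0\le P\le P_H$. A weak subsolution stays below
a weak supersolution if it does so on the parabolic boundary. Bounded weak solutions are
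locally equicontinuous for $t>0$, in terms of bounds for $\rho$ and $g$.

\item[(T2)] \emph{Positive approximations} (the usual construction; see \cite{LSU} and
\cite[Chapter 9]{V}). Fix $s\ge0$. Let $G_j(p)$ be a mollification of $G$ over
$[p,p+1/j]$, and let $\chi_j$ be a mollifier supported in $B_{1/j}$. For large $j$,
equation \eqref{pe} with $G_j$ and the datum $P(\cdot,s)*\chi_j+1/j$ at time $s$ has a
smooth solution with $1/j\le P^j\le P_H+1$. For each $j$, its derivatives are bounded on
bounded time intervals. By (T1) and (T3), $P^j\to P$ locally uniformly for $t>s$, and in
$C^1_{loc}(\Omega\cap\{t>s\})$. We call the $P^j$ the \emph{approximations started at $s$}.
Note that $G_j'\le0$ and $|G_j|\le\gamma$.

\item[(T3)] \emph{Interior estimates} \cite{LSU}. Suppose that a solution of \eqref{pe}
satisfies $1/\Lambda\le P\le\Lambda$ in $A_r(X)$, and that $|G|+|G'|\le\Lambda$ on its
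range. Then $\hat\nabla P$ and $\nabla^2P$ are bounded in a H\"older norm on $A_{r/2}(X)$
by $C(n,m,\Lambda,r)$, and $\hat\nabla P\in W^{2,1}_p$ there for all $p<\infty$.

\item[(T4)] \emph{Harnack inequality} \cite{KS}. Let $r\le1$, and let $w\ge0$ be a
$W^{2,1}_{n+1}$ solution of $w_t=a\Delta w+b\cdot\nabla w+cw$ in $B_{2r}\times(-2r^2,0]$,
where $1/\Lambda\le a\le\Lambda$ and $|b|+|c|\le\Lambda$. Then
$w(y,-r^2)\le C(n,\Lambda)\,w(0,0)$ for $|y|\le r$.
\end{itemize}

A Lipschitz function $V\ge0$ that is a classical subsolution of \eqref{pe} in $\{V>0\}$ is
a weak subsolution. To see this, test the inequality for its density $u$ with
$\varphi\,\chi(V/\ep)$, where $\varphi\ge0$, $\chi'\ge0$, $\chi=0$ on $[0,1]$ and $\chi=1$
on $[2,\infty)$. Discard the non-negative term
$\ep^{-1}\iint\varphi\chi'u|\nabla V|^2$ and let $\ep\to0$.

\paragraph{Fundamental lemmas.} The linearization of \eqref{pe} is
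\[
\cL w:=w_t-kP\Delta w-2\nabla P\cdot\nabla w-k\big(\Delta P+G(P)+PG'(P)\big)w .
\]
Put $F:=kP\Delta P+|\nabla P|^2=P_t-kPG(P)$. Equation \eqref{pe} and its derivatives give
\begin{equation}\label{id}
\cL P_\xi=0\quad(\xi\in\R^{n+1}),\qquad \cL P=-F-kP^2G'(P),\qquad
\cL(x\cdot\nabla P)=-2F .
\end{equation}
These identities hold a.e. in $\Omega$, and everywhere for the approximations. When
computing with $P^j$ and $G_j$ we drop the index $j$.

The first lemma is the estimate of \cite{AB}; for sources see \cite{PQV,He}.

\begin{lemma}[Aronson-B\'enilan estimate]\label{AB}
For $t>0$ we have $\Delta P(\cdot,t)\ge-2\gamma-1/(kt)$ in distributions. Let $s>0$ and
$K\ge1+3k\gamma+1/s$. Then, for $t\ge s$,
\begin{equation}\label{S}
S:=P_t+KP\ \ge\ |\nabla P|^2+P,\qquad |F|\le(1+K+k\gamma)S .
\end{equation}
This holds for the approximations started at $0$ or at $s$, and for $P$ in $\Omega$.
\end{lemma}

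\begin{proof}
For an approximation, $\omega:=\Delta P+G(P)$ satisfies
\[
\omega_t-kP\Delta\omega-2m\nabla P\cdot\nabla\omega
=k\omega(\omega-G+PG')+2|\nabla^2P|^2-G'|\nabla P|^2 .
\]
Where $\omega<0$, the right side is at least $k\omega(\omega+\gamma)$. The function
$z=-\gamma-1/(kt)$ and every constant $z\le-\gamma$ satisfy $z'\le kz(z+\gamma)$. By the
maximum principle, $\omega\ge-\gamma-1/(kt)$ for the approximations started at $0$, which
gives the first claim. That claim survives mollification. Hence the approximations started
at $s$ satisfy $\omega\ge-3\gamma-1/(ks)$ at time $s$, and therefore at all later times.
Now \eqref{S} follows from $P_t=kP\omega+|\nabla P|^2$ and $F=S-(K+kG)P$.
\end{proof}

The next lemma is the usual comparison with a quadratic pressure.

\begin{lemma}[Finite speed]\label{finite}
Let $c_*:=(8nk+16+2k\gamma)^{-1}$, $s\ge0$ and $r,h,\tau>0$. Suppose that $P(\cdot,s)=0$ in
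$B_r(y)$, that $P\le h$ in $B_r(y)\times[s,s+\tau]$, and that $\tau(1+h/r^2)\le c_*$. Then
$P(y,s+\tau)=0$.
\end{lemma}

\begin{proof}
Let $V:=b(t)|x-y|^2$ with $b(t):=hr^{-2}\big(1+(t-s)/\tau\big)$. The condition on $\tau$
gives $b'\ge(2nk+4)b^2+k\gamma b$ on $[s,s+\tau]$, so $V$ is a supersolution. (Its density
$u$ has $u^m\in C^2$, so the point $y$ causes no difficulty.) Since $P\le V$ on the
parabolic boundary, $P(y,s+\tau)\le V(y,s+\tau)=0$.
\end{proof}

\paragraph{Support expansion rate.} Outside the initial support, the front moves with a
speed that is locally bounded from below.

\begin{proposition}[Lower bound for the speed]\label{speed}
Let $x_0\notin\overline{\Omega_0}$ and $0<t_1<t_2$. There are $r,K>0$ and $c_1\in(0,1]$
such that, for $(x,t)$ and $(x',t')$ in $B_r(x_0)\times[t_1,t_2]$,
\begin{equation}\label{cone}
P(x',t')\le e^{K(t-t')}P(x,t)\qquad\text{whenever }|x-x'|\le c_1(t-t').
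\end{equation}
\end{proposition}

\begin{proof}
Choose $r$ with $B_{4r}(x_0)\cap\Omega_0=\varnothing$. By Lemma~\ref{finite} with $h=P_H$,
there is $s\in(0,t_1)$ such that $P(\cdot,s)=0$ in $B_{3r}(x_0)$. We work with the
approximations started at $s$, with $1/j<r$, and take $K$ and $S$ from Lemma~\ref{AB}. The
constants $C$ below do not depend on $j$. Let $\psi=\zeta^2$, where $\zeta$ is smooth,
supported in $B_{2r}(x_0)$ and equal to $1$ on $B_r(x_0)$. Put $N:=|\nabla P|$. Then
$\psi N=0$ at time $s$.

We claim that
\begin{equation}\label{bern}
\cL(\psi N)\le CS\qquad\text{where }\psi N>0 .
\end{equation}
At a given point, rotate the axes so that $\nabla P=Ne_n$. Put
$Z^2:=\sum_{i\le n,\,l<n}P_{il}^2=|\nabla^2P|^2-|\nabla N|^2$. From $\cL P_i=0$ and
$N_i=P_{in}$ we get
\[
\cL N=-\frac{kPZ^2}{N},\qquad \nabla N=(\Delta P)e_n+E,\qquad |E|^2\le nZ^2,
\]
where $E_l=P_{ln}$ for $l<n$ and $E_n=-\sum_{l<n}P_{ll}$. Therefore
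\begin{align*}
\cL(\psi N)&=\psi\,\cL N-kPN\Delta\psi-2kP\,\nabla\psi\cdot\nabla N-2\psi_nN^2\\
&=-kP\Big(\frac{\psi Z^2}{N}+2\nabla\psi\cdot E\Big)-kPN\Delta\psi-2\psi_nF\\
&\le kPN\Big(n\frac{|\nabla\psi|^2}{\psi}-\Delta\psi\Big)+2|\nabla\psi|\,|F| ,
\end{align*}
by Young's inequality. Here $|\nabla\psi|^2/\psi=4|\nabla\zeta|^2$ is bounded, and
$PN+|F|\le CS$ by \eqref{S}. This proves \eqref{bern}.

By \eqref{id} and \eqref{S}, also $\cL S=K\cL P\ge-KF\ge-CS$. Fix $\lambda>2C$ and set
\[
W:=e^{\lambda(t-s)}S-\psi N .
\]
Since $S>0$, we have $W>0$ at time $s$ and wherever $\psi N=0$. Suppose that $W$ vanishes
somewhere. As $\psi$ has compact support, there is a zero with least time. There
$\psi N>0$, so $W$ is smooth nearby, and $W_t\le0$, $\nabla W=0$, $\Delta W\ge0$. Thus
$\cL W\le0$. But $\cL W\ge(\lambda-2C)S>0$, a contradiction.

Hence $c_1|\nabla P^j|\le P^j_t+KP^j$ in $B_r(x_0)\times[s,t_2]$, with
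$c_1:=e^{-\lambda t_2}$. So $e^{Kt}P^j$ is non-decreasing along the segment from $(x',t')$
to $(x,t)$. Let $j\to\infty$.
\end{proof}

\paragraph{Large time behavior.} A lower bound on one ball is all that we need.

\begin{lemma}\label{pos}
We have $T_0<\infty$. For each $T>T_0$ there are $R>R_0$ and $c>0$ such that $P\ge c$ in
$B_R\times[T,\infty)$.
\end{lemma}

\begin{proof}
Let $x_0\in\overline{\Omega_0}$. Since $\Omega_0$ is Lipschitz, for every small $r$ there
is a ball $B_{2r}(y)\subset\Omega_0$ with $|y-x_0|\le Cr$. By \eqref{i2},
$P_0\ge h:=C_0r^{2-\sigma}$ on $B_r(y)$. Barenblatt's pressure
\[
U:=\frac{\beta}{2(t+\tau)}\Big(r^2\big(1+t/\tau\big)^{2\beta}-|x-y|^2\Big)_+,\qquad
\beta:=\frac1{nk+2},\quad \tau:=\frac{\beta r^{\sigma}}{2C_0},
\]
solves \eqref{pe} without the source and satisfies $U\le h$. For small $r$ we have
$h\le P_M$. Then $U$ is a subsolution, and $U\le P$. Fixing $r$ and letting $t\to\infty$
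shows that $T_0<\infty$. For fixed $t>0$ and small $r$ we have $(1+t/\tau)^\beta>C$, and
so $P(x_0,t)>0$.

It follows that $\overline{\Omega(s)}\subset\Omega(t)$ for $0<s<t$. Indeed, we have just
treated the points of $\overline{\Omega_0}$, and Proposition~\ref{speed} treats all the
others. So the open set $\Omega(T)$ contains $B_{R_0}$, and hence $B_{R'}$ for some
$R'>R_0$. Choose $\ep>0$ so small that $V:=\ep(R'^2-|x|^2)_+\le P(\cdot,T)$ and
$G(\ep R'^2)\ge2n\ep$. Then $V$ is a stationary subsolution, so $P\ge V$ for $t\ge T$. Any
$R\in(R_0,R')$ will do.
\end{proof}

\section{Lipschitz continuity}\label{lip}

We begin with Aleksandrov's reflection, as used in \cite{AC,CVW}.

\begin{lemma}[Cone monotonicity]\label{refl}
Let $e\in\R^n$ be a unit vector. The approximations started at $0$ satisfy
$e\cdot\nabla P^j\le0$ where $e\cdot x\ge R_0+1/j$. Hence $e\cdot\nabla P\le0$ in
$\Omega\cap\{e\cdot x>R_0\}$.
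\end{lemma}

\begin{proof}
Let $a\ge R_0+1/j$, and let $x^*$ be the reflection of $x$ in the plane $\{e\cdot x=a\}$.
In the half-space $\{e\cdot x\ge a\}$ the datum of $P^j$ equals its minimum $1/j$. By the
maximum principle, $P^j(x,t)\le P^j(x^*,t)$ in this half-space, with equality on the plane.
Differentiate across the plane.
\end{proof}

\begin{lemma}[Upper bound for the speed]\label{upper}
For each $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{up}
P_t\le C\big(P+|x|\,|\nabla P|\big)\qquad\text{in }\Omega\cap\{t\ge T_0+\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{pos} and (T3), there are $R_1>R_0$ and $\tau\in(0,\delta/2]$ such that
\[
2\tau|P_t|\le P\quad\text{and}\quad P>0\qquad\text{in }B_{R_1}\times[T_0+\delta/2,\infty).
\]
This gives \eqref{up} for $|x|\le R_1$. Now fix any $s\ge T_0+\delta/2$, and consider the
approximations started at $0$ in $\Sigma:=\{|x|\ge R_1\}\times[s,s+\tau]$. For large $j$
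they satisfy $\tau|P_t|\le P$ on the lateral boundary, and $x\cdot\nabla P\le0$ in $\Sigma$
by Lemma~\ref{refl}. Set
\[
W:=(2-b)P-x\cdot\nabla P-\theta P_t,\qquad b(t):=e^{-k\gamma(t-s)},\qquad
\theta(t):=\int_s^tb .
\]
Since $b\le1$, $\theta(s)=0$ and $0\le\theta\le\tau$, we have $W\ge0$ on the parabolic
boundary of $\Sigma$. By \eqref{id},
\[
\cL W=k\gamma bP+b(F-P_t)-(2-b)kP^2G'=kbP(\gamma-G)-(2-b)kP^2G'\ge0 .
\]
For fixed $j$, the coefficients of $\cL$ are bounded and $W$ grows at most linearly. So
$W\ge0$ in $\Sigma$. Take $t=s+\tau$ and let $j\to\infty$. Since $\theta(s+\tau)>0$ does
not depend on $s$, we obtain \eqref{up} for $|x|\ge R_1$.
\end{proof}

\begin{proof}[\underline{\textbf{Proof of Theorem~\ref{t1}}}]
Lemma~\ref{pos} gives $T_0<\infty$. In $\Omega\cap\{t\ge T_0+\delta\}$, \eqref{S} and
\eqref{up} give
\[
|\nabla P|^2\le P_t+KP\le C\big(1+|x|\,|\nabla P|\big).
\]
Hence $|\nabla P|\le C(1+|x|)$, and then $|P_t|\le C(1+|x|^2)$. Since $P$ is continuous and
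vanishes outside $\Omega$, it is locally Lipschitz with the same bounds.
\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} regularity of the free boundary}\label{fb}

From now on we assume \eqref{KG} and fix $X_0$ and $\mu$ as in Theorem~\ref{t2}. Then
$P(X_0)=0$, and $|x_0|>R_0$ by Lemma~\ref{pos}.

\paragraph{Interior estimates.} For $x$ near $x_0$, Lemma~\ref{refl} applies to all
directions near $-\mu$. Thus $|\nabla P|\le CP_\mu$ there. Using also Theorem~\ref{t1} and
Lemma~\ref{upper}, we find $r_0>0$ and $L\ge1$ such that
\begin{equation}\label{loc}
|\hat\nabla P|\le L,\qquad P_t\le C(P+P_\mu)\qquad\text{in }\Omega\cap A_{2r_0}(X_0).
\end{equation}
We may assume that \eqref{S} and \eqref{cone} also hold in this cylinder, with a common
$K$.

The rescaled function $r^{-1}P(X_1+rX)$ solves \eqref{pe} with $G$ replaced by
$G_r(p):=rG(rp)$. By \eqref{KG},
\begin{equation}\label{Gr}
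|G_r(p)|+p\,|G_r'(p)|\le C_Gr .
\end{equation}
Rescaling preserves bounds on $\hat\nabla P$ and $P\nabla^2P$. If
$X\in\Omega\cap A_{r_0}(X_0)$ and $h:=P(X)$, then $h\le2Lr_0$, and $h/2\le P\le3h/2$ in
$A_{h/(4L)}(X)$. Rescale by $h$ and apply (T3). After decreasing $r_0$, we get
\begin{equation}\label{hess}
P\,|\nabla^2P|\le C(n,m,L)\qquad\text{in }\Omega\cap A_{r_0}(X_0).
\end{equation}
By \eqref{id}, \eqref{S} and \eqref{KG}, we have $|\cL S|\le CS$. We decrease $r_0$ once
more so that $r_0|\cL S|\le S$ and $C_Gr_0\le1$.

\begin{lemma}[Harnack inequality along a segment]\label{harnack}
Let $r>0$ and $\Lambda\ge1$. Let $X=(x,t)$ and $Y=(y,s)$ satisfy
\[
t-s\ge r/\Lambda,\qquad |X-Y|\le\Lambda r,\qquad
r/\Lambda\le P\le\Lambda r\ \text{ on the segment }[Y,X].
\]
Suppose that the $r$-neighborhood $\mathcal N$ of the segment lies in $A_{r_0}(X_0)$. Let
$w$ be $S$ or a derivative $P_\xi$, with $w\ge0$ in $\Omega\cap\mathcal N$. Then
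$w(Y)\le C(n,m,L,\Lambda)\,w(X)$.
\end{lemma}

\begin{proof}
Rescale to $r=1$. Within distance $1/(2\Lambda L)$ of the segment we have
$1/(2\Lambda)\le P\le2\Lambda$. By \eqref{id} and \eqref{loc}--\eqref{hess}, $w$ solves an
equation as in (T4) in this tube. Divide the segment into $J$ equal parts, with $J$ large
in terms of $\Lambda$ and $L$. Apply (T4) with radius $\sqrt{(t-s)/J}$ to each part.
\end{proof}

\paragraph{Non-degeneracy near the free boundary.} A front that moves with positive speed
needs a pressure of linear growth. As in \cite{CVW,KZ}, Harnack's inequality turns linear
growth into a pointwise bound.

\begin{proposition}\label{nondeg}
There are $\delta'\in(0,r_0)$ and $c_2>0$ such that $P_t\ge c_2$ and $P_\mu\ge c_2$ in
$\Omega\cap A_{\delta'}(X_0)$.
\end{proposition}

\begin{proof}
Let $X=(x,t)\in\Omega\cap A_{\delta'}(X_0)$ and $h:=P(X)\le2L\delta'$. Let $s_0$ be the
last time before $t$ at which $P(x,\cdot)=0$, and put $d:=t-s_0$. By \eqref{cone} with
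vertex $X_0$, we have $P(x,t_0-\delta'/c_1)=0$. So $s_0$ exists and $d\le2\delta'/c_1$. We
take $\delta'$ so small that $d\le c_*/2$, that $e^{3Kd/2}\le2$, and that all sets below
lie in $A_{r_0}(X_0)$.

Put $r:=c_1d/2$. Inequality \eqref{cone}, with vertex $(x,s_0)$ and then with vertex $X$,
gives
\[
P(\cdot,s_0-d/2)=0\ \text{ in }B_r(x),\qquad
P\le2h\ \text{ in }B_r(x)\times[s_0-d/2,\,s_0+d/2].
\]
Since $P(x,s_0+d/2)>0$, Lemma~\ref{finite} forces $d(1+2h/r^2)>c_*$. Hence
\[
h\ge\kappa d,\qquad \kappa:=c_*c_1^2/16 .
\]

Let $s_1$ be the last time before $t$ at which $P(x,\cdot)=h/4$, and let $s_2\in(s_1,t)$
satisfy $P(x,s_2)=h/2$. By the mean value theorem, $P_t(x,s)\ge h/(4d)\ge\kappa/4$ for some
$s\in(s_1,s_2)$. Moreover $h/(2L)\le t-s\le h/\kappa$, and $h/4\le P\le2h$ on
$\{x\}\times[s,t]$. Lemma~\ref{harnack}, at scale $h$, gives
\[
P_t(X)+KP(X)=S(X)\ge c\,S(x,s)\ge c\kappa/4 ,
\]
with $c>0$ independent of $X$ and $\delta'$. Since $P(X)\le2L\delta'$, this bounds $P_t$
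from below when $\delta'$ is small. The bound for $P_\mu$ then follows from \eqref{loc},
after decreasing $\delta'$ again.
\end{proof}

\paragraph{$C^{1,\alpha}$ regularity.} Put $\ell:=6L/c_2$, so that $\ell\ge6$.

\begin{proposition}[Harnack inequality up to the free boundary]\label{bh}
There are $r_1>0$ and $c_3=c_3(n,m,L,c_2)\in(0,1)$ with the following property. Let
$X_1\in\Gamma\cap A_{\delta'/2}(X_0)$ and $0<r\le r_1$. Then $Y:=X_1+r(\ell\mu,-3)$ lies in
$\Omega$. If $\xi\in\R^{n+1}$ and $P_\xi\ge0$ in $\Omega\cap A_{2\ell r}(X_1)$, then
\[
P_\xi\ge c_3P_\xi(Y)\qquad\text{in }\Omega\cap A_{r/4}(X_1).
\]
\end{proposition}

\begin{proof}
We require $2\ell r_1\le\delta'/2$, and we rescale $A_r(X_1)$ to $A_1$. The source becomes
$G_r$, and $P(X)\le L|X|$.

\emph{Step 1. The barrier.} Let $\phi:=1-2(|x|^2+t^2)$. Then $\phi\le-1$ on the parabolic
boundary of $A_1$, and $\phi\ge3/4$ in $A_{1/4}$. For $M>0$ and
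$0<\ep\le\min\{1/3,1/M\}$, define in $A_1$
\[
V(x,t):=a\,P\big(x+\ep\phi(x,t)\mu,\ t\big),\qquad a:=1+M\ep .
\]
Where $V>0$, with $P$ and its derivatives evaluated at the shifted point,
\begin{gather*}
V_t=a(P_t+\ep\phi_tP_\mu),\qquad \nabla V=a(\nabla P+\ep P_\mu\nabla\phi),\\
\Delta V=a\big(\Delta P+2\ep\nabla\phi\cdot\nabla P_\mu+\ep^2|\nabla\phi|^2P_{\mu\mu}
+\ep P_\mu\Delta\phi\big).
\end{gather*}
By \eqref{loc} and \eqref{hess}, $kV\Delta V+|\nabla V|^2=a^2\big(P_t-kPG_r(P)\big)+O(\ep)$,
where $O(\ep)$ depends only on $n,m,L$. With \eqref{Gr} and $P_t\ge c_2$, this gives
\begin{align*}
a^{-1}\big[V_t-kV(\Delta V+G_r(V))-|\nabla V|^2\big]
&=(1-a)P_t+kP\big(aG_r(P)-G_r(aP)\big)+O(\ep)\\
&\le\ep\,\big(-Mc_2+C_1C_GMr+C_1\big),
\end{align*}
where $C_1=C_1(n,m,L)$. Choose $r_1$ with $C_1C_Gr_1\le c_2/2$, and put $M:=2C_1/c_2$. Then
$V$ is a weak subsolution in $A_1$. Put $\eta:=c_2/M$.

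\emph{Step 2. Away from the free boundary.} Let $X=(x,t)\in A_2$. In $\Omega$, the
derivative of $P$ along $Y-X=(\ell\mu,0)-(x,t+3)$ is at least $\ell c_2-6L=0$. So $P$ is
non-decreasing on the segment from $X$ to $Y$. Taking $X\in\Omega$ shows that
$Y\in\Omega$. If $P(X)\ge\eta$, then $\eta\le P\le2L\ell$ on the segment, and
Lemma~\ref{harnack} gives $P_\xi(X)\ge cP_\xi(Y)$ with $c=c(n,m,L,c_2)>0$. We may assume
$P_\xi(Y)>0$, and we multiply $\xi$ by a positive constant so that $cP_\xi(Y)=2LM$. Thus
\begin{equation}\label{inner}
P_\xi\ge2LM\qquad\text{in }A_2\cap\{P\ge\eta\}.
\end{equation}

\emph{Step 3. Comparison.} Let $\ep|\xi|\le1$. The translate $U(X):=P(X+\ep\xi)$ is a
solution, and $U\ge P$ in $A_1$. On the parabolic boundary of $A_1$ we have
$V\le a(P-c_2\ep)_+$, because $\phi\le-1$ and $P_\mu\ge c_2$ in $\Omega$. At a point of
this boundary there are two cases.
\begin{itemize}
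\item If $P\le\eta$, then $a(P-c_2\ep)\le P+\ep(M\eta-c_2)=P$. So $V\le P\le U$.
\item If $P>\eta$, then $V\le aP\le P+2LM\ep\le U$. The last inequality follows from
\eqref{inner}, since $P$ stays above $\eta$ on the segment $[X,X+\ep\xi]$.
\end{itemize}
By (T1), $V\le U$ in $A_1$. Both functions equal $P$ when $\ep=0$. Differentiating at
$\ep=0$ gives
\[
P_\xi\ge MP+\phi P_\mu\qquad\text{in }\Omega\cap A_1 .
\]
In $\Omega\cap A_{1/4}$ the right side is at least
$\frac34c_2=\frac{3c\,c_2}{8LM}P_\xi(Y)$.
\end{proof}

\begin{proof}[\underline{\textbf{Proof of Theorem~\ref{t2}}}]
Assertions (1), (2) and (3) follow from \eqref{loc}, Proposition~\ref{nondeg} and
Lemma~\ref{AB}, respectively.

Let $e\in\R^{n+1}$ be a unit vector and $q:=P_e/P_\mu$, so that $|q|\le L/c_2$. Take
$X_1,r,Y$ as in Proposition~\ref{bh}, and let $q_-$ and $q_+$ be the infimum and supremum
of $q$ in $\Omega\cap A_{2\ell r}(X_1)$. The functions $(q-q_-)P_\mu$ and $(q_+-q)P_\mu$ are
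non-negative directional derivatives of $P$ there, and one of them is at least
$c_2(q_+-q_-)/2$ at $Y$. Apply Proposition~\ref{bh} to that one and divide by $P_\mu\le L$.
We obtain
\[
\osc_{\Omega\cap A_{r/4}(X_1)}q\le\Big(1-\frac{c_2c_3}{2L}\Big)
\osc_{\Omega\cap A_{2\ell r}(X_1)}q .
\]
By iteration, $q$ has a limit $q(X_1)$ at $X_1$, and
\begin{equation}\label{holder}
|q(X)-q(X_1)|\le C|X-X_1|^\alpha\qquad
\text{for }X\in\Omega\cap A_{\delta'}(X_0),\quad X_1\in\Gamma\cap A_{\delta'/2}(X_0),
\end{equation}
with $\alpha=\alpha(n,m,L,c_2)\in(0,1)$. Letting $X$ tend to $\Gamma$, we see that $q$ is
$C^\alpha$ on $\Gamma\cap A_{\delta'/2}(X_0)$.

Choose coordinates with $\mu=e_n$, and write $z=(x_1,\dots,x_{n-1},t)$. By (1) and (2), $P$
is non-decreasing in $A_{\delta'}(X_0)$ along every $\xi$ with $c_2\xi_n\ge L|\xi_z|$. So
in $A_{\delta_0}(X_0)$, with $\delta_0$ a small multiple of $\delta'c_2/L$, we have
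$\Omega=\{x_n>f(z)\}$ for a Lipschitz function $f$. For small $h>0$ the level set
$\{P=h\}$ is a $C^1$ graph $x_n=f_h(z)$, with
\[
0\le f_h-f\le h/c_2,\qquad \nabla_zf_h=-\nabla_zP/P_\mu .
\]
By \eqref{holder}, $\nabla_zf_h$ converges uniformly as $h\to0$ to the boundary values of
$-\nabla_zP/P_\mu$, which are $C^\alpha$. Hence $f\in C^{1,\alpha}$.
\end{proof}

\end{document}
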